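# Focalisation with ordinary monads and comonads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mangel, Melliès and Munch-Maccagnoni recently obtained completeness for the polarised calculus $\mathbf{ILL}^{\Diamond}_p$ by letting its resource modality $!$ and its effect modality $\Diamond$ be (co)monads *relative* to the polarity shifts. They also showed that relative (co)adjunctions correspond to adjunctions over duploids. Ordinary (co)monads were set aside because the syntactic model did not appear to carry any.

We show that ordinary (co)monads suffice for both results. Every relative model has the same duploid, up to an equivalence preserving all connectives, as a model with an ordinary and even idempotent comonad and strong monad. Moreover, the syntactic model itself carries such a comonad on its thunkable terms and such a monad on its linear terms. The calculus is therefore complete for the original, non-relative notion of model.

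Finally, we ask whether ordinary modalities can always be placed on the thunkable and linear maps, as they can in the syntax. This is possible if objects may be added to the duploid, and impossible in general otherwise.

## 1 From relative modalities back to ordinary ones

The subject of this paper is the semantics of $\mathbf{ILL}^{\Diamond}_p$, a polarised term syntax for intuitionistic linear logic with a strong monadic modality $\Diamond$. Curien, Fiore and Munch-Maccagnoni (2016) interpreted its $\Diamond$-free fragment in linear call-by-push-value (CBPV) adjunctions equipped with a linear-non-linear adjunction. Once $\Diamond$ is added, such a model is a chain of three adjunctions, with the left adjoints on top:

$$\mathcal M\ \underset{\mathit{Mult}_0}{\overset{\mathit{Lin}}{\rightleftarrows}}\ \mathcal V\ \underset{\downarrow}{\overset{\uparrow}{\rightleftarrows}}\ \mathcal S\ \underset{G}{\overset{F_0}{\rightleftarrows}}\ \mathcal C. \tag{1}$$

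The interpretation is sound, but a completeness theorem was missing. Mangel, Melliès and Munch-Maccagnoni (2026b), henceforth [MMM], observe that it only uses the composites $\mathit{Mult}_0\circ{\downarrow}$ and $F_0\circ{\uparrow}$. They obtain completeness by retaining just these composites, which form a relative coadjunction and a relative adjunction, and they doubt that the syntax can supply the whole chain (1) [MMM, §2.4]. We show that it can, and that relative models give no more direct models than the chains (1) do.

### 1.1 Linear CBPV models and their duploids

We use the presentation of strong adjunctions by actions (Melliès 2012). Coherence isomorphisms of tensors and actions are usually left implicit.

**Definition 1.** A **linear CBPV model** consists of:

- a symmetric monoidal category $(\mathcal V,\otimes,1)$ with finite sums $(\oplus,0)$ over which $\otimes$ distributes;
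- a category $\mathcal S$ with finite products $(\&,\top)$ and an action $\multimap:\mathcal V^{op}\times\mathcal S\to\mathcal S$ preserving finite products in each variable;
- an adjunction ${\uparrow}\dashv{\downarrow}$, with sets of oblique morphisms $\mathcal O(P,N)\cong\mathcal V(P,{\downarrow}N)\cong\mathcal S({\uparrow}P,N)$;
- natural *currying* bijections $\mathcal O(P\otimes Q,N)\cong\mathcal O(P,Q\multimap N)$, compatible with the unit and associativity of the action.

The **duploid** of the model is the non-associative category whose positive objects are those of $\mathcal V$, whose negative objects are those of $\mathcal S$, and whose hom-sets are $\mathcal O(A^+,B^-)$. Here $P^+=P$, $N^+={\downarrow}N$, $P^-={\uparrow}P$ and $N^-=N$. We write $\odot$ for its composition.

A map $f$ is **thunkable**, and a map $h$ is **linear**, when every composite $h\odot g\odot f$ in which it occupies that position associates. The category $\mathcal P_t$ of positive objects and thunkable maps, and the category $\mathcal N_l$ of negative objects and linear maps, are computed by equalisers (Führmann 1999; Munch-Maccagnoni 2014):

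$$\begin{aligned}\mathcal P_t(P,Q)&=\mathrm{Eq}\big(\mathcal O(P,{\uparrow}Q)\rightrightarrows\mathcal O(P,{\uparrow}{\downarrow}{\uparrow}Q)\big),\\ \mathcal N_l(N,N')&=\mathrm{Eq}\big(\mathcal O({\downarrow}N,N')\rightrightarrows\mathcal O({\downarrow}{\uparrow}{\downarrow}N,N')\big).\end{aligned}\tag{2}$$

The first pair comes from the two maps ${\downarrow}{\uparrow}\rightrightarrows{\downarrow}{\uparrow}{\downarrow}{\uparrow}$ built from the unit, and is natural in $P\in\mathcal V$. The second is dual.

These categories form a linear CBPV model $\mathcal P_t\rightleftarrows\mathcal N_l$ with the same objects and oblique morphisms, called the **completion** [MMM, §2.5]. The comparison functors $\mathcal V\to\mathcal P_t$ and $\mathcal S\to\mathcal N_l$ preserve the structure. We call a model **exact** when they are isomorphisms. The model $\mathcal P_t\rightleftarrows\mathcal N_l$ of a duploid is always exact.

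### 1.2 Relative and ordinary models

**Definition 2.** A **relative model** is a linear CBPV model with the following data.

- A cartesian category $\mathcal M$, a strong symmetric monoidal functor $\mathit{Lin}:\mathcal M\to\mathcal V$, and a functor $\mathit{Mult}:\mathcal S\to\mathcal M$, with natural bijections $\mathcal M(X,\mathit{Mult}\,N)\cong\mathcal O(\mathit{Lin}\,X,N)$. We write ${!N}=\mathit{Lin}\,\mathit{Mult}\,N$ and $\varepsilon_N:{!N}\to{\downarrow}N$ for the counit, and abbreviate $\mathit{Lin}\,X\multimap N$ to $X\multimap N$.
- Objects $\Diamond P$ of $\mathcal S$, maps $\eta_P:{\uparrow}P\to\Diamond P$, and operators
$$(-)^\dagger:\mathcal S({\uparrow}P,X\multimap\Diamond Q)\to\mathcal S(\Diamond P,X\multimap\Diamond Q),$$
natural in $X\in\mathcal M$, such that for $f:{\uparrow}P\to X\multimap\Diamond Q$ and $g:{\uparrow}Q\to Y\multimap\Diamond R$,
$$f^\dagger\circ\eta_P=f,\qquad \eta_P^\dagger=\mathrm{id},\qquad \big((X\multimap g^\dagger)\circ f\big)^\dagger=(X\multimap g^\dagger)\circ f^\dagger. \tag{3}$$

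The second item is a strong ${\uparrow}$-relative monad in extension form. In [MMM] the strength is a map $\mathit{Lin}\,X\otimes{\downarrow}\Diamond P\to{\downarrow}\Diamond(\mathit{Lin}\,X\otimes P)$, which the direct-style definition requires to be linear in $\Diamond P$. Such a linear map is a morphism of $\mathcal N_l$, and its Kleisli extension gives operators (3) on the completion. We place the strength in $\mathcal S$ from the start, because the left rule for $\Diamond$ builds a stack. No direct model is lost, since completion leaves the duploid unchanged.

**Definition 3.** An **ordinary model** is a chain (1) around a linear CBPV model, in which $\mathcal M$ is cartesian, $\mathit{Lin}$ is strong symmetric monoidal, and $\mathcal C$ has an action of $\mathcal M^{op}$ preserved by $G$, so that $G(X\multimap K)\cong X\multimap GK$ coherently. It is **idempotent** if $\mathit{Lin}$ and $G$ are fully faithful.

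These are in particular non-relative models in the sense of [MMM, §2.1]. An ordinary model has an underlying relative model, given by $\mathit{Mult}=\mathit{Mult}_0\circ{\downarrow}$, $F=F_0\circ{\uparrow}$ and $\Diamond=GF$. The map $f^\dagger$ is the image under $G$ of the transpose $FP\to X\multimap FQ$ of $f$. The calculus is interpreted through this relative model.

### 1.3 The main theorem

A relative model interprets the six modal rules of the calculus. Weakening and contraction come from the products of $\mathcal M$, dereliction is $\varepsilon$, and promotion is transposition followed by $\mathit{Lin}$. The rules for $\Diamond$, return and extension, are $\eta$ and $\dagger$.

**Definition 4.** A **morphism** of relative models is a pair of functors $\mathcal V\to\mathcal V'$ and $\mathcal S\to\mathcal S'$ preserving, up to coherent isomorphism, the linear CBPV structure, the objects $!N$ and $\Diamond P$, and these six operations. It is an **embedding** if it is bijective on each set of oblique morphisms. It is a **cover** if it is moreover surjective on objects.

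A morphism preserves the interpretation of the calculus. An embedding is fully faithful on duploids, and by (2) also on $\mathcal P_t$ and $\mathcal N_l$. A cover is thus an equivalence of duploids preserving every connective, and its source and target validate the same equations between terms.

**Theorem 5.**

**(a)** *Every relative model is covered by an idempotent ordinary model.*

**(b)** *The syntactic model $\mathcal P_t\rightleftarrows\mathcal N_l$ of $\mathbf{ILL}^{\Diamond}_p$ is an exact and idempotent ordinary model, whose relative modalities are the connectives $!$ and $\Diamond$. Two terms with the same judgement are convertible if and only if they have the same interpretation in every ordinary model.*

**(c)** *Every small relative model embeds in an exact ordinary model. However, some relative models are not covered by any exact ordinary model.*

The three parts are proved in Sections 2, 3 and 4. Part (a) removes the word "relative" from the correspondence theorems of [MMM, §3], and part (b) removes it from their completeness result. Part (c) shows that exactness cannot be added to (a).

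The proofs draw on several known ideas. The comma categories in (a) are a form of gluing, a method developed for linear logic by Hasegawa (1999) and by Hyland and Schalk (2003). Presheaf embeddings like the one in (c) were used for enriched models of effects by Møgelberg and Staton (2014), and for relative monads by Liell-Cock, Shirazi and Staton (2026). Altenkirch, Chapman and Uustalu (2015) extend suitable relative monads to monads by Kan extension. A presheaf embedding enlarges the duploid, whereas (a) and (b) keep it fixed. That values are thunkable and stacks are linear is standard (see for instance New, Licata and Ahmed 2019); part (b) rests on a converse.

## 2 Covering a relative model by an ordinary one

### 2.1 Prelude: resolutions with sums, products and powers

We first choose convenient resolutions of the two relative modalities.

**Lemma 6.** *Without changing $\mathcal V$, $\mathcal S$ or the six operations, every relative model can be presented so that:*

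1. *$\mathcal M$ has finite sums, over which $\times$ distributes, and $\mathit{Lin}$ preserves them.*
2. *There is a category $\mathcal C$ with finite products and an action of $\mathcal M^{op}$ preserving them in each variable, together with a functor $G:\mathcal C\to\mathcal S$ preserving finite products and the action.*
3. *There are natural bijections $\mathcal C(FP,K)\cong\mathcal S({\uparrow}P,GK)$ which induce $\Diamond=GF$, $\eta$ and $\dagger$ as in Section 1.2.*

*Proof.* Replace $\mathcal M$ by its free completion under finite sums, whose objects are finite families $(X_i)_i$. This category is distributive, with $(X_i)_i\times(Y_j)_j=(X_i\times Y_j)_{i,j}$. Put $\mathit{Lin}(X_i)_i=\bigoplus_i\mathit{Lin}\,X_i$, which is strong symmetric monoidal because $\mathcal V$ is distributive. The singleton family $\mathit{Mult}\,N$ retains its universal property, since

$$\textstyle\prod_i\mathcal M(X_i,\mathit{Mult}\,N)\cong\prod_i\mathcal O(\mathit{Lin}\,X_i,N)\cong\mathcal O(\bigoplus_i\mathit{Lin}\,X_i,N).$$

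As $(X_i)_i\multimap N$ is the product of the $X_i\multimap N$, we extend $\dagger$ componentwise. Naturality and (3) hold in each component. This gives (1).

Call *algebra* an object $K$ of $\mathcal S$ with operators $\dagger:\mathcal S({\uparrow}P,X\multimap K)\to\mathcal S(\Diamond P,X\multimap K)$, natural in $X$, that satisfy the first law of (3), and the third law for all $g:{\uparrow}Q\to Y\multimap K$. A *homomorphism* is a map $h:K\to K'$ with $((X\multimap h)\circ f)^\dagger=(X\multimap h)\circ f^\dagger$ for all $f$. Let $\mathcal C$ be the resulting category. The forgetful functor $G$ is faithful and reflects isomorphisms.

The object $\Diamond P$ is an algebra, which we call $FP$. For $g:{\uparrow}P\to GK$, the map $g^\dagger$ is a homomorphism by the third law, and it extends $g$ by the first. It is the only such homomorphism, because any homomorphism $h$ satisfies $h=h\circ\eta^\dagger=(h\circ\eta)^\dagger$.

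Products of algebras are formed componentwise, since $X\multimap-$ preserves products. We make $Y\multimap K$ an algebra by taking as its operator at $X$ the operator of $K$ at $X\times Y$. Its laws are instances of those of $K$, and $Y\multimap h$ is a homomorphism when $h$ is. Naturality of $\dagger$ makes homomorphisms of the maps $u\multimap K$, for $u$ in $\mathcal M$, and of the coherence isomorphisms. So the action lifts to $\mathcal C$, and it preserves finite products because $G$ reflects isomorphisms.

Finally, the transpose of $f:{\uparrow}P\to G(X\multimap FQ)$ is the original $f^\dagger$, by the definition of the algebra $X\multimap FQ$. ∎

### 2.2 A chain of adjunctions between comma categories

Fix a relative model presented as in Lemma 6. The functor $\mathit{Lin}$ lacks a right adjoint because a positive object does not determine which of its values may be duplicated. We make this information part of the object, and proceed dually for stacks.

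**Constructing values and stacks.** Let $\mathcal V^\sharp$ be the comma category of $\mathit{Lin}$ over $\mathcal V$, and $\mathcal S^\sharp$ that of $\mathcal S$ over $G$. Their objects are

$$\mathbf P=(X,\,P,\,p:\mathit{Lin}\,X\to P),\qquad\mathbf N=(N,\,K,\,n:N\to GK).$$

A map $\mathbf P\to\mathbf P'$ is a pair $(u:X\to X',\,v:P\to P')$ with $v\circ p=p'\circ\mathit{Lin}\,u$. A map $\mathbf N\to\mathbf N'$ is a pair $(s:N\to N',\,k:K\to K')$ with $Gk\circ n=n'\circ s$. Let $\Pi$ denote the projections $\mathbf P\mapsto P$ and $\mathbf N\mapsto N$.

Since $\mathit{Lin}$ preserves finite sums and $G$ preserves finite products, $\mathcal V^\sharp$ has finite sums and $\mathcal S^\sharp$ has finite products, both computed componentwise. The tensor has unit $(1,1,\mathit{Lin}\,1\cong1)$, and we put

$$\begin{aligned}\mathbf P\otimes\mathbf P'&=\big(X\times X',\ P\otimes P',\ \mathit{Lin}(X\times X')\cong\mathit{Lin}\,X\otimes\mathit{Lin}\,X'\xrightarrow{p\otimes p'}P\otimes P'\big),\\ \mathbf P\multimap\mathbf N&=\big(P\multimap N,\ X\multimap K,\ P\multimap N\xrightarrow{p\multimap n}\mathit{Lin}\,X\multimap GK\cong G(X\multimap K)\big).\end{aligned}$$

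Both operations act componentwise on maps. For example, given $(u,v):\mathbf P'\to\mathbf P$ and $(s,k):\mathbf N\to\mathbf N'$, the pair $(v\multimap s,u\multimap k)$ is a map of $\mathcal S^\sharp$ because

$$G(u\multimap k)\circ(p\multimap n)=(p\circ\mathit{Lin}\,u)\multimap(Gk\circ n)=(v\circ p')\multimap(n'\circ s)=(p'\multimap n')\circ(v\multimap s).$$

The coherence isomorphisms are the pairs of coherence isomorphisms of the components. These pairs are maps of the comma categories because $\mathit{Lin}$ is strong symmetric monoidal and $G$ preserves the action coherently.

Equality and invertibility of maps are both tested componentwise. Hence the coherence laws, distributivity, and the preservation of products by $\multimap$ are all inherited.

**Constructing the shifts.** Define

$$\mathcal O^\sharp(\mathbf P,\mathbf N)=\mathcal O(P,N),\qquad{\downarrow}^\sharp\mathbf N=(\mathit{Mult}\,N,\,{\downarrow}N,\,\varepsilon_N),\qquad{\uparrow}^\sharp\mathbf P=({\uparrow}P,\,FP,\,\eta_P).$$

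A map $\mathbf P\to{\downarrow}^\sharp\mathbf N$ is a pair $(u,v)$ with $\varepsilon_N\circ\mathit{Lin}\,u=v\circ p$. By the universal property of $\varepsilon_N$, each $v:P\to{\downarrow}N$ determines exactly one such $u$. Likewise, a map ${\uparrow}^\sharp\mathbf P\to\mathbf N$ is a pair $(s,k)$ with $Gk\circ\eta_P=n\circ s$, and each $s$ determines exactly one $k$. Thus $\Pi$ induces natural bijections

$$\mathcal V^\sharp(\mathbf P,{\downarrow}^\sharp\mathbf N)\cong\mathcal O(P,N)\cong\mathcal S^\sharp({\uparrow}^\sharp\mathbf P,\mathbf N),\tag{4}$$

and ${\uparrow}^\sharp\dashv{\downarrow}^\sharp$. Since $\Pi$ strictly preserves $\otimes$ and $\multimap$, the currying of $\mathcal O$ is a currying for $\mathcal O^\sharp$. We have obtained a linear CBPV model, all of whose structure $\Pi$ preserves strictly.

**Constructing the modalities.** Define

$$\mathit{Lin}^\sharp X=(X,\mathit{Lin}\,X,\mathrm{id}),\quad\mathit{Mult}_0^\sharp\,\mathbf P=X,\qquad G^\sharp K=(GK,K,\mathrm{id}),\quad F_0^\sharp\,\mathbf N=K.$$

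A map $\mathit{Lin}^\sharp Y\to\mathbf P$ is a pair $(u,\,p\circ\mathit{Lin}\,u)$ with $u:Y\to X$ arbitrary. A map $\mathbf N\to G^\sharp K'$ is a pair $(Gk\circ n,\,k)$ with $k:K\to K'$ arbitrary. Therefore $\mathit{Lin}^\sharp\dashv\mathit{Mult}_0^\sharp$ and $F_0^\sharp\dashv G^\sharp$, and both $\mathit{Lin}^\sharp$ and $G^\sharp$ are fully faithful.

Pairing identities with the structural isomorphisms of $\mathit{Lin}$ and $G$ shows that $\mathit{Lin}^\sharp$ is strong symmetric monoidal and that $G^\sharp$ preserves the action. So

$$\mathcal M\rightleftarrows\mathcal V^\sharp\rightleftarrows\mathcal S^\sharp\rightleftarrows\mathcal C\tag{5}$$

is an idempotent ordinary model.

*Proof of Theorem 5(a).* We check that $\Pi$ is a cover. We have

$$\Pi\,\mathit{Lin}^\sharp=\mathit{Lin},\qquad\Pi\,G^\sharp=G,\qquad\mathit{Mult}_0^\sharp\,{\downarrow}^\sharp\mathbf N=\mathit{Mult}\,N,\qquad F_0^\sharp\,{\uparrow}^\sharp\mathbf P=FP.$$

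The counit at ${\downarrow}^\sharp\mathbf N$ is $(\mathrm{id},\varepsilon_N)$, and the unit at ${\uparrow}^\sharp\mathbf P$ is $(\eta_P,\mathrm{id})$. Thus $\Pi$ preserves $!$, $\Diamond$, weakening, contraction, dereliction and return. It also preserves promotion and extension, since these are defined by transposition along $\varepsilon$ and $\eta$.

It is bijective on oblique morphisms by (4). It is surjective on objects, because $(0,P,0\to P)$ lies over $P$ and $(N,\top,N\to\top)$ lies over $N$. ∎

**Correspondence theorem.** In [MMM, §3], a relative model gives rise to a positive and a negative adjunction on its duploid $\mathcal D$, with bijections $\mathcal D(\mathit{Lin}\,X,A)\cong\mathcal M(X,\mathit{Mult}\,A^-)$ and $\mathcal D(A,GK)\cong\mathcal C(FA^+,K)$. Conversely, such direct structure gives relative modalities on $\mathcal P_t\rightleftarrows\mathcal N_l$. The cover $\Pi$ strictly preserves every ingredient of these two bijections, which proves the following.

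**Corollary 7.** *For a relative model presented as in Lemma 6, the positive and negative adjunctions on its duploid are those induced by the chain of ordinary adjunctions (5), up to the equivalence of duploids $\Pi$. The categories $\mathcal M$ and $\mathcal C$ are the same on both sides.*

Some preparation like Lemma 6 is unavoidable. In an ordinary model the counit is a thunkable map $\mathit{Lin}\,X\to0$ for some $X$, whereas Section 3 shows that the syntax has no thunkable map ${!A_1}\otimes\dots\otimes{!A_n}\to0$.

**Example 8.** Let $\mathcal V$ be a distributive dialogue category and $\mathcal S=\mathcal V^{op}$, with a relative exponential in the sense of Melliès (see [MMM, §2.5]). After adding sums to $\mathcal M$, we may take $\mathcal C=\mathcal M^{op}$ and $G=\mathit{Lin}^{op}$. Then $\mathcal S^\sharp=(\mathcal V^\sharp)^{op}$, so $\mathcal V^\sharp$ is again a dialogue category, with negation

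$$\neg(X,P,p)=(\mathit{Mult}\,P,\,\neg P,\,\varepsilon_P).$$

It has an equivalent duploid, and it carries an ordinary resource modality in the sense of Melliès and Tabareau (2010).

## 3 The syntactic model is an ordinary model

### 3.1 The calculus $\mathbf{ILL}^{\Diamond}_p$

We recall the calculus from [MMM]. Types $A,B$ are positive ($P,Q$) or negative ($N$). Terms are values $V$, stacks $S$, expressions $t$, contexts $e$ and commands $c$.

$$\begin{aligned}P&::=a^+\mid1\mid A\otimes B\mid A\oplus B\mid0\mid{!A}\qquad\quad N::=a^-\mid A\multimap B\mid A\,\&\,B\mid\top\mid\Diamond A\\ V&::=x\mid\mu^-\alpha.c\mid()\mid V\otimes W\mid\iota_iV\mid\mu(x{\cdot}\alpha).c\mid\mu\langle\alpha.c;\beta.c'\rangle\mid\mu\langle V\rangle\mid\mu{!\alpha}.c\mid\Diamond V\\ S&::=\alpha\mid\tilde\mu^+x.c\mid\tilde\mu().c\mid\tilde\mu(x\otimes y).c\mid\tilde\mu[x.c\,|\,y.c']\mid\tilde\mu[S]\mid V{\cdot}S\mid\pi_i{\cdot}S\mid{!S}\mid\tilde\mu\Diamond x.c\\ t&::=V\mid\mu^+\alpha.c\qquad e::=S\mid\tilde\mu^-x.c\qquad c::=\langle t|S\rangle^+\mid\langle V|e\rangle^-\end{aligned}$$

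Typing follows intuitionistic linear sequent calculus, so a command $c:(\Gamma\vdash\Delta)$ has exactly one covariable in $\Delta$. Only variables of type $!A$ may be weakened or contracted. The binders $\mu{!\alpha}.c$ and $\tilde\mu\Diamond x.c$ require all their free variables to have such types, and the latter also requires a covariable of type $\Diamond B$.

The **reductions** are $\langle V|\tilde\mu x.c\rangle\rhd c[V/x]$ and $\langle\mu\alpha.c|S\rangle\rhd c[S/\alpha]$, together with the principal cuts of a constructor against its binder. For the modalities these are

$$\langle\mu{!\alpha}.c\,|\,{!S}\rangle\rhd c[S/\alpha],\qquad\langle\Diamond V|\tilde\mu\Diamond x.c\rangle\rhd c[V/x].$$

The **expansions** are the following, whenever both sides have the same judgement.

- An expression $t$ expands to $\mu\alpha.\langle t|\alpha\rangle$, and a context $e$ to $\tilde\mu x.\langle x|e\rangle$.
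- A stack $S$ of type $1$, $\otimes$, $\oplus$ or $\Diamond$ expands, respectively, to $\tilde\mu().\langle()|S\rangle$, $\tilde\mu(x\otimes y).\langle x\otimes y|S\rangle$, $\tilde\mu[x.\langle\iota_1x|S\rangle\,|\,y.\langle\iota_2y|S\rangle]$ or $\tilde\mu\Diamond x.\langle\Diamond x|S\rangle$.
- A value $V$ of type $\multimap$, $\&$ or $!$ expands, respectively, to $\mu(x{\cdot}\alpha).\langle V|x{\cdot}\alpha\rangle$, $\mu\langle\alpha.\langle V|\pi_1{\cdot}\alpha\rangle;\beta.\langle V|\pi_2{\cdot}\beta\rangle\rangle$ or $\mu{!\alpha}.\langle V|{!\alpha}\rangle$.
- A value of type $\top$ expands to any $\mu\langle W\rangle$, and a stack of type $0$ to any $\tilde\mu[S']$.

The last item generates the same equations as the rules of [MMM], and is stable under substitution. **Convertibility** $\simeq$ is the equivalence generated by well-typed reduction and expansion steps anywhere in a term.

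We use the following results from [MMM, §§1.2, 1.4, 2.2, 2.4 and Appendix D].

- **(F1)** Typing is preserved by reduction and by substitution of values and stacks. Reduction is confluent and strongly normalising on typed terms.
- **(F2)** The interpretation in relative models is sound for $\simeq$.
- **(F3)** Commands $(x:A\vdash\alpha:B)$ modulo $\simeq$ form a duploid, with $g\odot f=\langle\mu\alpha.f|\tilde\mu y.g\rangle$. Its categories $\mathcal P_t\rightleftarrows\mathcal N_l$ form a linear CBPV model whose structure is given by the connectives and their constructors, with ${\uparrow}P=1\multimap P$ and ${\downarrow}N=1\otimes N$.

### 3.2 Head forms

A sequent is **inverted** if its variables have types of the form $a^+$, $!A$ or $N$, and its covariable has a type of the form $P$, $a^-$ or $\Diamond A$. In an inverted sequent, no variable has type $1$, $\otimes$, $\oplus$ or $0$, and the covariable does not have type $\multimap$, $\&$ or $\top$. A command that does not reduce at its root is therefore one of the following **head forms**:

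- a **return**, $\langle V|\alpha\rangle^+$ or $\langle\Diamond V|\alpha\rangle^-$;
- a **call to $x$**, $\langle x|S\rangle^-$ or $\langle x|{!S}\rangle^+$.

By (F1), root reduction takes every command in an inverted sequent to a head form.

**Definition 9.** Two head forms **match** if both are returns or both are calls to the same variable, and in addition:

- if they return $V\otimes W$ and $V'\otimes W'$, then $V\simeq V'$ and $W\simeq W'$;
- if they return $\iota_iV$ and $\iota_jV'$, then $i=j$ and $V\simeq V'$;
- if they call $x$ on $V{\cdot}S$ and $V'{\cdot}S'$, then $V\simeq V'$ and $S\simeq S'$;
- if they call $x$ on $\pi_i{\cdot}S$ and $\pi_j{\cdot}S'$, then $i=j$ and $S\simeq S'$.

Corresponding components are compared in a common context, made of their linear variables and all the $!$-variables of the sequent.

**Proposition 10.** *Convertible commands in an inverted sequent have matching head forms.*

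The proof is in Appendix A.

### 3.3 Thunkable terms are values and linear terms are stacks

We use the patterns of focusing (Andreoli 1992; Curien and Munch-Maccagnoni 2010). A **pattern** $\Gamma_p\vdash p:A$ is a value built with $()$, $\otimes$ and $\iota_i$ from distinct variables of types $a^+$, $!B$ or $N$. A **copattern** $\Gamma_q\mid q:A\vdash\Delta_q$ is a stack built with $p{\cdot}-$ and $\pi_i{\cdot}-$ from a covariable of type $P$, $a^-$ or $\Diamond B$, again with distinct variables.

Up to renaming, each type has finitely many patterns and copatterns. In an inverted sequent, every value is an instance of a unique pattern and every stack is an instance of a unique copattern.

Modulo $\simeq$, the map $c\mapsto(c[p/x])_p$ is a bijection from commands $(\Gamma,x:A\vdash\Delta)$ to families of commands $(\Gamma,\Gamma_p\vdash\Delta)$. This is the inversion phase of focusing. It follows by induction on $A$: the inverse is nested pattern matching, and the two round trips are the expansion and reduction rules. Dually, $c\mapsto(c[q/\alpha])_q$ is a bijection.

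Write $\mathrm{Val}(\Gamma;A)$ for the values $\Gamma\vdash V:A$ modulo $\simeq$, and $\mathrm{Stk}(\Gamma,\Delta;A)$ for the stacks $\Gamma\mid S:A\vdash\Delta$ modulo $\simeq$. We identify $V$ with $\langle V|\alpha\rangle$ and $S$ with $\langle x|S\rangle$. These identifications reflect $\simeq$, by the $\mu$- and $\tilde\mu$-expansions.

**Proposition 11.** *The inversion bijections restrict to bijections*

$$\mathcal P_t(P,Q)\cong\prod_{p:P}\mathrm{Val}(\Gamma_p;Q),\qquad\mathcal N_l(N,N')\cong\prod_{q:N'}\mathrm{Stk}(\Gamma_q,\Delta_q;N).$$

*Proof.* Let $c:(x:P\vdash\alpha:Q)$. Suppose that each $c[p/x]$ is convertible to some $\langle V_p|\alpha\rangle$. After substituting $p$ for $x$, both bracketings of $h\odot g\odot c$ are convertible to $h\odot(g[V_p/y])$, where $y$ is the variable of $g$. Hence $c$ is thunkable.

Conversely, let $c$ be thunkable. Take the canonical map $g:Q\to{\uparrow}Q$, and $h=\langle()\otimes z|\gamma\rangle:{\uparrow}Q\to{\downarrow}{\uparrow}Q$. Then

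$$h\odot(g\odot c)\ \rhd\ \langle()\otimes\mu^-\beta.(g\odot c)\,|\,\gamma\rangle,\qquad(h\odot g)\odot c\ \rhd\ c[S/\alpha]$$

for some stack $S$. Substituting $p$ for $x$ puts both commands in an inverted sequent, where the first is a return. If the head form of $c[p/x]$ were a call, the second would be convertible to a call, contradicting Proposition 10. So $c[p/x]$ reduces to a return $\langle V_p|\alpha\rangle$.

Now let $c:(x:N\vdash\alpha:N')$. If each $c[q/\alpha]$ is convertible to some $\langle x|S_q\rangle$, then $c$ is linear by the dual of the first argument.

Conversely, let $c$ be linear. Take the canonical map $g:{\downarrow}N\to N$, and $f=\langle z|(){\cdot}\beta\rangle:{\uparrow}{\downarrow}N\to{\downarrow}N$. Then

$$(c\odot g)\odot f\ \rhd\ \langle z\,|\,(){\cdot}\tilde\mu^+y.(c\odot g)\rangle,\qquad c\odot(g\odot f)\ \rhd\ c[V/x]$$

for some value $V$. After substituting $q$ for $\alpha$, the first command is a call to $z$ in an inverted sequent. If the head form of $c[q/\alpha]$ were a return or a call to a variable of $\Gamma_q$, it would remain one after substituting $V$ for $x$, contradicting Proposition 10. So it is a call $\langle x|S_q\rangle$. Since $x$ is a linear variable, it does not occur in $S_q$. ∎

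### 3.4 Resource and effect modalities by recursion on types

**Definition 12.** The **exponential types** $E$ and the **modal types** $K$ are

$$E::=1\mid0\mid{!A}\mid E\otimes E\mid E\oplus E,\qquad K::=\top\mid\Diamond A\mid K\,\&\,K\mid E\multimap K.$$

Let $\mathcal M\subseteq\mathcal P_t$ and $\mathcal C\subseteq\mathcal N_l$ be the full subcategories on these types. To each type $A$ we associate an exponential type $A^!$ and a modal type $A^\Diamond$:

$$\begin{array}{ll}(a^+)^!=0^!=0,\quad1^!=1&(a^-)^\Diamond=\top^\Diamond=\top\\(A\otimes B)^!=A^!\otimes B^!&(A\multimap B)^\Diamond=A^!\multimap B^\Diamond\\(A\oplus B)^!=A^!\oplus B^!&(A\,\&\,B)^\Diamond=A^\Diamond\,\&\,B^\Diamond\\({!A})^!={!A}&(\Diamond A)^\Diamond=\Diamond A\\N^!={!N}&P^\Diamond=\Diamond P\end{array}$$

Exponential types are the familiar class of types that admit structural rules, as in Girard (1991). The point here is that they are *coreflective* among all positive types.

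Below, $\Theta$ denotes a context containing only types of the form $!A$. The patterns of an exponential type have such contexts. So do the copatterns of a modal type, whose covariable moreover has a type $\Diamond B$.

**Proposition 13.** *The tensor product makes $\mathcal M$ a cartesian category, and the inclusion $\mathcal M\to\mathcal P_t$ has a right adjoint $P\mapsto P^!$.*

*Proof.* Write $\mathrm{Val}(A)$ for $\mathrm{Val}(\Theta;A)$. By typing, $\mathrm{Val}(a^+)$ and $\mathrm{Val}(0)$ are empty, and $\mathrm{Val}(1)$ is a singleton. The constructors give bijections

$$\mathrm{Val}(A)\times\mathrm{Val}(B)\cong\mathrm{Val}(A\otimes B),\qquad\mathrm{Val}(A)+\mathrm{Val}(B)\cong\mathrm{Val}(A\oplus B).\tag{6}$$

Indeed, they are surjective by typing and injective by Proposition 10. The first uses contraction to share $\Theta$ between the two components.

By Proposition 11 and (6), the type $1$ is terminal in $\mathcal M$, and $\mathcal P_t(E,E_1\otimes E_2)\cong\mathcal P_t(E,E_1)\times\mathcal P_t(E,E_2)$. The unique map $E_2\to1$ sends every value to $()$, so the projection $E_1\otimes E_2\to E_1\otimes1\cong E_1$ sends $V\otimes W$ to $V$. The same holds for the second projection. The bijection is therefore induced by the projections, and $\otimes$ is the cartesian product of $\mathcal M$.

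Define $\varepsilon_A:\mathrm{Val}(A^!)\to\mathrm{Val}(A)$ by recursion on $A$. It is the identity for $1$ and $!B$, and the empty map for $a^+$ and $0$. For $\otimes$ and $\oplus$ it acts componentwise through (6). For negative types we set

$$\varepsilon_N(V)=\mu^-\alpha.\langle V|{!\alpha}\rangle.$$

This map has inverse $W\mapsto\mu{!\alpha}.\langle W|\alpha\rangle$, by the reduction and expansion rules for $!$ and $\mu$. The inverse is well typed because the context is $\Theta$. By induction, every $\varepsilon_A$ is a bijection, and it commutes with substitutions between contexts of this form.

By Proposition 11, the family $(\varepsilon_P(p))_p$, indexed by the patterns of $P^!$, defines a thunkable map $P^!\to P$. Every value of $\mathrm{Val}(P^!)$ is an instance of a pattern, so composition with this map acts on values as $\varepsilon_P$. Hence it induces a bijection

$$\mathcal P_t(E,P^!)\cong\prod_{p:E}\mathrm{Val}(\Gamma_p;P^!)\cong\prod_{p:E}\mathrm{Val}(\Gamma_p;P)\cong\mathcal P_t(E,P).\qquad∎$$

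**Proposition 14.** *The inclusion $\mathcal C\to\mathcal N_l$ has a left adjoint $N\mapsto N^\Diamond$.*

*Proof.* Fix $\Theta$ and $\Delta=(\beta:\Diamond B)$, and write $\mathrm{Stk}(A)$ for $\mathrm{Stk}(\Theta,\Delta;A)$. By typing, $\mathrm{Stk}(a^-)$ and $\mathrm{Stk}(\top)$ are empty. Typing and Proposition 10 give bijections

$$\mathrm{Val}(A)\times\mathrm{Stk}(A')\cong\mathrm{Stk}(A\multimap A'),\qquad\mathrm{Stk}(A)+\mathrm{Stk}(A')\cong\mathrm{Stk}(A\,\&\,A').$$

Define $\eta_A:\mathrm{Stk}(A^\Diamond)\to\mathrm{Stk}(A)$ to be the identity for $\Diamond A'$ and the empty map for $a^-$ and $\top$. In the remaining cases, set

$$\eta(V{\cdot}S)=\varepsilon(V){\cdot}\eta(S),\qquad\eta(\pi_i{\cdot}S)=\pi_i{\cdot}\eta(S),\qquad\eta_P(S)=\tilde\mu^+x.\langle\Diamond x|S\rangle.$$

The map $\eta_P$ has inverse $S\mapsto\tilde\mu\Diamond x.\langle x|S\rangle$, by the rules for $\Diamond$ and $\tilde\mu$. This inverse is well typed because of the form of $\Theta$ and $\Delta$. Since $\varepsilon$ is bijective, induction shows that every $\eta_A$ is bijective. It commutes with substitutions between sequents of this form.

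The family $(\eta_N(q))_q$, indexed by the copatterns of $N^\Diamond$, defines a linear map $N\to N^\Diamond$. Precomposition with it acts on stacks as $\eta_N$, and so induces a bijection

$$\mathcal N_l(N^\Diamond,K)\cong\prod_{q:K}\mathrm{Stk}(\Gamma_q,\Delta_q;N^\Diamond)\cong\prod_{q:K}\mathrm{Stk}(\Gamma_q,\Delta_q;N)\cong\mathcal N_l(N,K).\qquad∎$$

### 3.5 Completeness

*Proof of Theorem 5(b).* Take $\mathit{Lin}$ and $G$ to be the inclusions of $\mathcal M$ and $\mathcal C$. The first is strict monoidal. The second preserves the action, because $E\multimap K$ is modal. By Propositions 13 and 14 we obtain an idempotent ordinary model. It is exact, being the model $\mathcal P_t\rightleftarrows\mathcal N_l$ of a duploid.

Its relative modalities are

$$({\downarrow}N)^!=1\otimes{!N}\cong{!N},\qquad({\uparrow}P)^\Diamond=1\multimap\Diamond P\cong\Diamond P.$$

By construction, the counit is the dereliction $\langle x|{!\alpha}\rangle$ and the unit is the return $\langle\Diamond x|\alpha\rangle$.

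The value $\mu{!\alpha}.c$ is thunkable, and its composite with dereliction is $c$. By uniqueness of transposes, it is the promotion of $c$ in the model. In the same way, $\tilde\mu\Diamond x.c$ is the extension of $c$. By (6), the diagonal of $!A$ is $x\mapsto x\otimes x$ and its terminal map is $x\mapsto()$, which are contraction and weakening.

Together with (F3), this shows that every typing rule is interpreted by its own term constructor, up to the canonical isomorphisms that erase the shifts $1\otimes-$ and $1\multimap-$. Interpret each atom by itself. By induction on derivations, each term then denotes its own convertibility class, up to these isomorphisms. Terms with equal interpretations in this model are therefore convertible. The converse is (F2). ∎

**Remark 15.** Deleting the clauses for $\Diamond$ and $\mathcal C$ proves the same theorem for the $\Diamond$-free calculus and the models of Curien, Fiore and Munch-Maccagnoni (2016).

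**Remark 16.** The comonad $P\mapsto P^!$ is not a connective: it sends atoms to $0$, so it does not commute with type substitution. There is no conflict with the obstruction of [MMM, §2.1], according to which promoting an *arbitrary* term of type $P$ inserts shifts. The comonad only has to promote *thunkable* terms, and by Proposition 11 these are values.

## 4 Ordinary modalities on the thunkable-linear completion

The cover of Section 2 keeps the duploid, but need not be exact. We now determine when exactness can be obtained as well.

### 4.1 A criterion

The following is a form of the adjoint triangle argument (Dubuc 1968).

**Proposition 17.** *Consider a relative model presented as in Lemma 6. If $\mathcal M$ has equalisers and $\mathcal C$ has coequalisers, then its completion is an exact ordinary model with the same relative modalities.*

*Proof.* By (2), naturally in $X$,

$$\mathcal P_t(\mathit{Lin}\,X,P)\cong\mathrm{Eq}\big(\mathcal M(X,\mathit{Mult}\,{\uparrow}P)\rightrightarrows\mathcal M(X,\mathit{Mult}\,{\uparrow}{\downarrow}{\uparrow}P)\big).$$

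By the Yoneda lemma, this pair comes from a pair of maps in $\mathcal M$. Their equaliser represents $\mathcal P_t(\mathit{Lin}\,-,P)$. Dually, $\mathcal N_l(N,G-)$ is represented by the coequaliser of a pair $F{\downarrow}{\uparrow}{\downarrow}N\rightrightarrows F{\downarrow}N$.

The comparison functors preserve $\otimes$ and $\multimap$, so the completion is an ordinary model. Its relative modalities are the given ones, since $\mathcal P_t(\mathit{Lin}\,X,{\downarrow}N)\cong\mathcal O(\mathit{Lin}\,X,N)$ and $\mathcal N_l({\uparrow}P,GK)\cong\mathcal O(P,GK)$. ∎

### 4.2 Exactness after adding objects

**Proposition 18.** *Every small relative model embeds in an exact ordinary model.*

*Proof.* Present the model as in Lemma 6, and put

$$\mathcal M'=[\mathcal M^{op},\mathbf{Set}],\quad\mathcal V'=[\mathcal V^{op},\mathbf{Set}],\quad\mathcal S'=[\mathcal S,\mathbf{Set}]^{op},\quad\mathcal C'=[\mathcal C,\mathbf{Set}]^{op}.$$

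Write $y$ for the four Yoneda embeddings. We use Day convolution (Day 1970; Im and Kelly 1986). Functors of several variables extend to presheaves so as to preserve colimits in each variable, uniquely up to isomorphism, and natural transformations extend uniquely.

Apply this to the tensor products, to the actions on $\mathcal S^{op}$ and $\mathcal C^{op}$, and to $\mathit{Lin}$ and $G^{op}$. The coherence laws persist by uniqueness, and the convolution on $\mathcal M'$ is cartesian. Preservation of colimits gives the distributivity conditions of Definition 1. The extension of $\mathit{Lin}$ has a right adjoint $\mathit{Mult}_0'$, and that of $G$ has a left adjoint $F_0'$, both given by restriction.

Let $\mathcal O'(\mathbf P,\mathbf N)$ be the set of natural families of maps $\mathbf P(P)\times\mathbf N(N)\to\mathcal O(P,N)$. It is represented in each variable, by ${\downarrow}'\mathbf N=\mathcal O'(y-,\mathbf N)$ and ${\uparrow}'\mathbf P=\mathcal O'(\mathbf P,y-)$. Currying extends from representables, because both of its sides send colimits of presheaves to limits in each variable. This defines an ordinary model.

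The embeddings $y$ are bijective on oblique morphisms, and they preserve the tensors, the actions, $\mathit{Lin}$ and $G$. They also preserve the shifts and the relative modalities, with their units and counits, since the representability conditions give

$${\downarrow}'yN\cong y{\downarrow}N,\quad{\uparrow}'yP\cong y{\uparrow}P,\quad\mathit{Mult}_0'\,y{\downarrow}N\cong y\,\mathit{Mult}\,N,\quad F_0'\,y{\uparrow}P\cong yFP.$$

Now pass to the completion of the new model. It is exact and ordinary by Proposition 17. It remains to show that $y$, followed by the comparison functors, preserves finite sums and products.

Let $k:\coprod_iyP_i\to y\bigoplus_iP_i$ be the canonical map. The function $\mathcal O'(k,\mathbf N)$ is bijective for representable $\mathbf N$, because $\mathcal O(-,N)$ sends sums to products. It is then bijective for all $\mathbf N$, by taking limits. By (2), $\mathcal P_t(k,\mathbf Q)$ is bijective for every $\mathbf Q$, so $k$ is invertible in $\mathcal P_t$. Products are dual. ∎

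### 4.3 A model with no exact ordinary cover

**Proposition 19.** *There is a relative model that is not covered by any exact ordinary model.*

*Proof.* Let $Z$ be the group of order two, and let $\Omega$ be an uncountable set with trivial action. Define a model as follows.

- $\mathcal V$ is the category of $Z$-sets that are finite or uncountable, with the cartesian product as tensor.
- $\mathcal S$ is the category of $Z$-sets $N$ under $\Omega$ such that $\Omega\to N$ is injective or $N$ is a singleton.
- ${\downarrow}$ is the forgetful functor and ${\uparrow}P=P+\Omega$.
- $P\multimap N$ is the $Z$-set $N^P$ of all functions, with $\Omega$ mapped to constant functions.

The category $\mathcal V$ is closed under finite sums and products. The category $\mathcal S$ is closed under finite products and under $P\multimap-$. So this is a linear CBPV model. It is exact: by (2), a map $P\to Q+\Omega$ is thunkable exactly when it lands in $Q$, and a map $N\to N'$ is linear exactly when it commutes with the maps from $\Omega$.

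Let $\mathcal M$ be the category of finite or uncountable sets, let $\mathit{Lin}$ equip a set with the trivial action, and let $\mathit{Mult}\,N$ be the set of fixed points of $N$. This set lies in $\mathcal M$, because it contains a copy of $\Omega$ or is a singleton. With $\Diamond={\uparrow}$ and $f^\dagger=f$, we have a relative model.

Consider $P=\mathbb N+Z\times\Omega$, where $\mathbb N$ has the trivial action. It is uncountable, so it lies in $\mathcal V$. The inclusion $i:P\to{\downarrow}{\uparrow}P$ has a retraction $r$ sending $\Omega$ to $0\in\mathbb N$. Put $e=i\circ r$.

The promotion of $e\circ\varepsilon_{{\uparrow}P}$ is the restriction of $e$ to the fixed points $\mathbb N+\Omega$. This is an idempotent on ${!{\uparrow}P}$ with countably infinite image, so it does not split in $\mathcal V$.

Suppose that an exact ordinary model covers this one, and let $D=\mathit{Lin}\,\mathit{Mult}_0$ be its comonad. Both models are exact, so the cover is fully faithful on values. Thus $P$, $i$ and $r$ lift to $P'$, $i'$ and $r'$ with $r'\circ i'=\mathrm{id}$. By naturality of the counit, $D(i'\circ r')$ is the promotion of $i'\circ r'\circ\varepsilon$. It splits through $DP'$.

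The cover preserves promotion, and every functor preserves splittings. Hence the promotion of $e\circ\varepsilon_{{\uparrow}P}$ splits in $\mathcal V$, a contradiction. ∎

Propositions 18 and 19 prove Theorem 5(c). Applying Theorem 5(a) to the last example also shows that ordinary models are not closed under thunkable-linear completion. Thus the obstacle to completing them noted in [MMM, §2.5] cannot be removed in general, although it disappears for the syntactic model.

## A Invariance of head forms

We prove Proposition 10. Matching is an equivalence relation, so it suffices to consider one typed step from $c$ to $c'$.

Suppose that the step is a reduction. By (F1), $c$ and $c'$ have the same normal form $n$, and their head forms reduce to $n$. A reduction in a head form takes place inside a strict subcommand, so it produces a matching head form. Both head forms therefore match $n$.

For expansions we use a parallel relation.

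**Definition 20.** For terms with the same judgement, write $u\Rightarrow u'$ when $u'$ is obtained from $u$ in two stages. First, the immediate subterms of $u$ are replaced by $\Rightarrow$-related terms. Then finitely many expansions are applied at the root. Positions that require a value or a stack must keep a value or a stack.

The relation $\Rightarrow$ contains every single expansion step and is contained in $\simeq$. Expansions are stable under substitution. Hence, by induction on $u\Rightarrow u'$, for values $V\Rightarrow V'$ and stacks $S\Rightarrow S'$ we have

$$u[V/x]\Rightarrow u'[V'/x],\qquad u[S/\alpha]\Rightarrow u'[S'/\alpha].\tag{7}$$

**Lemma 21.** *Let $c\Rightarrow c'$ in an inverted sequent. Then either $c$ is a head form and $c'$ reduces at the root to a matching head form, or $c\rhd d$ and $c'\rhd^*d'$ with $d\Rightarrow d'$.*

*Proof.* Write $c=\langle t|e\rangle$ and $c'=\langle t'|e'\rangle$. We use induction on the total number of root expansions in $t\Rightarrow t'$ and $e\Rightarrow e'$. Whenever a root reduction of $c'$ undoes one of these expansions, the induction hypothesis applies.

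*Positive cuts.* Here $e=S$ and $e'=S'$ are stacks. If the last root expansion of $t'$ is $\mu^+\alpha.\langle t''|\alpha\rangle$, then $c'\rhd\langle t''|S'\rangle$ undoes it. Assume that it is not.

If $t=\mu^+\alpha.c_0$, no other expansion applies to $t$. So $t'=\mu^+\alpha.c_0'$ with $c_0\Rightarrow c_0'$. Both commands reduce, and their reducts are related by (7).

Otherwise $t=V$ and $t'=V'$ are values. Since the sequent is inverted, their type is not $0$. If the type is $1$, $\otimes$ or $\oplus$, they begin with the same constructor and have related arguments, because no expansion applies to such a value while keeping it a value. Consequently, if $S'$ ends with a root expansion, whether for $\tilde\mu^+$, $1$, $\otimes$ or $\oplus$, one reduction of $c'$ undoes it.

We may thus assume that $S$ and $S'$ have the same root. There are three cases.

- If $S=\alpha$, both commands are returns. They match by the description of $V$ and $V'$ just given.
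- If $S$ is a $\tilde\mu^+$ binder or a binder for $1$, $\otimes$ or $\oplus$, both commands reduce by the same rule, and (7) applies.
- Suppose that $S={!S_0}$ and $S'={!S_0'}$. If $V'$ ends with the expansion $\mu{!\alpha}.\langle V''|{!\alpha}\rangle$, then $c'\rhd\langle V''|{!S_0'}\rangle$ undoes it. Otherwise, either $V=V'=x$ and both commands are calls to $x$, or both values are promotions and (7) applies to the reducts.

*Negative cuts.* Here $t=V$ and $t'=V'$ are values. A final root expansion $\tilde\mu^-x.\langle x|e''\rangle$ of $e'$ is undone by one reduction, so assume that there is none. If $e=\tilde\mu^-x.c_0$, both commands reduce and (7) applies.

Otherwise $e=S$ and $e'=S'$ are stacks, and their type is not $\top$. If the type is $\multimap$ or $\&$, they begin with the same constructor and have related arguments. A final root expansion of $V'$ for $\mu^-$, $\multimap$ or $\&$ is therefore undone by one reduction.

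We may thus assume that $V$ and $V'$ have the same root. There are again three cases.

- If $V=x$, both commands are calls to $x$. They match by the description of $S$ and $S'$.
- If $V$ is a $\mu^-$ binder or a binder for $\multimap$ or $\&$, both commands reduce by the same rule, and (7) applies.
- Suppose that $V=\Diamond W$ and $V'=\Diamond W'$. A final root expansion $\tilde\mu\Diamond x.\langle\Diamond x|S''\rangle$ of $S'$ is undone by $c'\rhd\langle\Diamond W'|S''\rangle$. Otherwise, either $S=S'=\alpha$ and both commands are returns, or both stacks are $\tilde\mu\Diamond$ binders and (7) applies to the reducts. ∎

Root reduction is deterministic and, by (F1), terminating. Induction on the length of the root reduction of $c$, using Lemma 21 at each step, shows that $c\Rightarrow c'$ implies that $c$ and $c'$ have matching head forms. This completes the proof of Proposition 10. ∎
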